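# Semistable one-dimensional sheaves on Poisson surfaces: local models and symplectic resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi studied rank one sheaves on integral curves in a rational surface, with fixed intersection with the smooth locus of an anticanonical divisor. He proved that their moduli space has symplectic singularities. We extend this to all semistable one-dimensional sheaves, on any surface with an anticanonical divisor, and to any curvilinear intersection scheme. We determine the singularity at every point, construct global symplectic resolutions, and show that curvilinearity is necessary when integral curves occur. We also prove the corresponding results for closures of symplectic leaves, including their normality.

## 1. Introduction

### 1.1 Setting

We work over $\mathbb C$. Surfaces are smooth, projective and connected. Let $X$ be a surface and $D\ne0$ an effective anticanonical divisor. The surface need not be rational, and $D$ may be singular, reducible or non-reduced.

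For a pure one-dimensional sheaf $F$, let $\operatorname{div}F$ be its Fitting support. We call $F$ *transverse* if $\operatorname{div}F$ has no component in common with $D$. It has *integral support* if $\operatorname{div}F$ is an integral curve.

Fix an ample divisor $H$, a nonzero effective class $\beta\in\operatorname{Num}X$ and an integer $\chi$. Let $M$ be the moduli space of transverse $H$-semistable sheaves with invariants $(\beta,\chi)$, and let $M^s$ be its stable locus. Points of $M$ are identified with polystable sheaves. **All subvarieties carry the reduced structure.** We study two kinds.

* For a finite subscheme $\mathfrak d\subset D$, put
$$M(\mathfrak d)=\{F\in M:\operatorname{div}F\cap D=\mathfrak d\}.$$
* A *leaf* $\Sigma$ is a connected component of $\{F\in M^s:F|_D\cong N\}$, where $N$ is a fixed sheaf of finite length. These are the symplectic leaves of the Tyurin–Bottacin Poisson structure [Ra]. We write $\overline\Sigma$ for the closure in $M$.

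If $P\in D_{\rm sm}$, then $(F|_D)_P\cong\bigoplus_i\mathcal O_{D,P}/\mathfrak m^{\mu_i}$ for a partition $\mu=\mu_P(F)$, the *Jordan type* of $F$ at $P$.

A *symplectic variety* is a normal variety with a symplectic form on its smooth locus that extends to a regular form on a resolution [Be]. A variety has *symplectic singularities* if it is étale locally of this kind.

### 1.2 Previous results

Suppose that $X$ is rational and $\mathfrak d=\sum w_PP\subset D_{\rm sm}$. Takahashi [Ta] proved that, at a sheaf with integral support, $M(\mathfrak d)$ is formally isomorphic to some germ of $\prod_P\operatorname{Hilb}^{d_P}(A_{w_P-1})\times\mathbb A^{2d}$. Using work of Craw and Yamagishi, he deduced that this open part of $M(\mathfrak d)$ has symplectic singularities and a unique symplectic resolution.

Lee and Lee [LL] studied leaf closures for Higgs bundles with simple poles. They proved that the *normalization* of the semistable space with residues in given orbit closures has symplectic singularities and a symplectic resolution. They assume that the stable leaf is nonempty, that generic parabolic weights exist, and that a forgetful map is proper and surjective.

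In positive rank, slices of nilpotent orbits occur in Hilbert schemes of Poisson surfaces [MPS]. For sheaves disjoint from $D$, local quiver models are known from [Da]; see also [AS].

### 1.3 New results

We write $\simeq$ for étale local isomorphism of pointed varieties. Our local models are the following.

* For a graph $\Gamma$ and a dimension vector $\mathbf n$, let $\mathfrak M_0(\Gamma,\mathbf n)$ be the affine Nakajima quiver variety. It parametrizes semisimple representations of the preprojective algebra and is pointed at $0$.
* For partitions $\mu\le\lambda$ of $w$, let $S_{\lambda\mu}\subset\mathfrak{gl}_w$ be the intersection of the nilpotent orbit closure of type $\lambda$ with a Slodowy slice at an element of type $\mu$. It is pointed at that element.

The transpose of $\mu$ is $\mu^t$. A finite scheme is *curvilinear* if it has embedding dimension at most one at each point. Every finite subscheme of $D_{\rm sm}$ is curvilinear.

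**Theorem A.** *Let $\mathfrak d\subset D$ be nonempty and curvilinear, of length $w_P$ at $P$.*

1. *At every point, $M(\mathfrak d)$ is étale locally an explicit quiver variety $\mathfrak M_0(\Gamma,\mathbf n)$. In particular it is normal, with symplectic singularities.*
2. *At a stable sheaf $F$ with Jordan types $\mu_P$,*
$$(M(\mathfrak d),F)\simeq\mathbb A^{2d}\times\prod_{P\in\mathfrak d\cap D_{\rm sm}}S_{(w_P),\mu_P},\qquad d=p_a(\beta)-\sum_{P,j}\binom{(\mu_P^t)_j}{2}.$$
3. *Every connected component of $M(\mathfrak d)$ that contains a stable sheaf is a symplectic variety of dimension $2p_a(\beta)$ and has a projective symplectic resolution.*

*Conversely:*

4. *If $\mathfrak d$ is not curvilinear and $M(\mathfrak d)$ contains a sheaf with integral support, then $M(\mathfrak d)$ is not normal.*

Thus reducible and non-reduced supports, strictly semistable sheaves, irrational surfaces and singular points of $D$ are all allowed. In Takahashi's setting, (2) identifies the germ and shows that it depends only on $F|_D$ and the dimension. Part (3) requires neither a generic polarization nor primitive $(\beta,\chi)$, in contrast with K3 surfaces [KLS].

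For leaves we need a definition. A *Poisson blow-up* is the blow-up $\sigma$ of a point $P\in D$, with exceptional curve $E$ and new anticanonical divisor $\sigma^*D-E$. Rains's *minimal lift* $\widetilde F$, recalled in §3.2, satisfies
$$\operatorname{div}\widetilde F=\sigma^*\operatorname{div}F-rE,\qquad r=\dim F\otimes\mathbb C(P).$$
We call a transverse sheaf *admissible* if its lifts remain transverse under every finite sequence of Poisson blow-ups. Equivalently, $r$ equals the multiplicity of the support at each singular point of $D$ and of its successive transforms.

Admissibility depends only on $F|_D$, so it is a property of leaves. It is automatic when $F|_D$ is supported on $D_{\rm sm}$ (see §4.1).

If $F$ is admissible, repeatedly blow up a point where the support meets the anticanonical divisor. Each step lowers their intersection number by $r\ge1$. Hence the lift eventually becomes disjoint from the anticanonical divisor. Let $r_1,\dots,r_n$ be the numbers $r$ that occur.

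**Theorem B.** *Let $\Sigma$ be an admissible leaf.*

1. *The closure $\overline\Sigma$ is a symplectic variety, in particular normal. At every point it is étale locally a quiver variety.*
2. *At a stable sheaf, $\overline\Sigma$ is étale locally a product of an affine space and slices $S_{\lambda\mu}$.*
3. *There is a projective birational morphism $\widehat\Sigma\to\overline\Sigma$ that is a symplectic resolution over $\overline\Sigma\cap M^s$. It is a symplectic resolution of all of $\overline\Sigma$ if $(\beta,\chi,r_1,\dots,r_n)$ is primitive.*

*Conversely:*

4. *If a leaf is not admissible and contains a sheaf with integral support, then even the normalization of its closure is not a symplectic variety.*

**Corollary C.** *Fix a smooth projective curve, distinct points $p_i$ on it, and conjugacy classes $\mathsf O_i\subset\mathfrak{gl}_n$. Consider the moduli space of semistable Higgs bundles of rank $n$ and any fixed degree, with simple poles at the $p_i$ and residues in $\overline{\mathsf O}_i$. It is étale locally a quiver variety. In particular it is normal, with symplectic singularities.*

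This removes both the normalization and the hypotheses from the singularity statement of [LL]. Theorem B also applies to irregular Higgs bundles (Example 4.3).

The main new tool does not involve a Poisson structure. Direct image along any birational morphism of surfaces is a *closed immersion* of suitable moduli schemes (Theorem 3.4). This identifies our spaces with moduli spaces on an open symplectic surface.

Several ideas come from earlier work. Minimal lifts are due to Rains [Ra]. Blowing up to impose boundary conditions on spectral curves is used in [KS, DDP, Ra, LL]. Proving normality through a quiver quotient goes back to Kraft and Procesi [KP]. Theorem 3.4 is related to the Brill–Noether loci studied in positive rank in [NY].

## 2. Quoted results

**(Q1)** [Ra, §3]. On a surface with a nonzero anticanonical divisor, the simple sheaves with a fixed derived restriction to that divisor form a smooth symplectic space. In particular, leaves are smooth and irreducible. Stable sheaves disjoint from the divisor also form a smooth symplectic variety.

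**(Q2)** [Da, §§5 and 7]. Let $U$ be an open subset of a polarized surface, with $\omega_U\cong\mathcal O_U$. Let $G=\bigoplus G_i^{n_i}$ be a polystable one-dimensional sheaf supported in $U$, with distinct stable summands $G_i$ of classes $c_i$. Then the reduced moduli space at $G$ is $\simeq\mathfrak M_0(\Gamma,\mathbf n)$, where the double of $\Gamma$ is the Ext-quiver. Riemann–Roch and Serre duality give
$$\dim\operatorname{Ext}^1(G_i,G_j)=c_i\cdot c_j+2\delta_{ij}.$$
So $\Gamma$ has $c_i\cdot c_j\ge0$ edges between distinct vertices and $1+c_i^2/2$ loops at $i$. In particular, the stable locus in class $c$ has pure even dimension $c^2+2$.

**(Q3)** The varieties $\mathfrak M_0(\Gamma,\mathbf n)$ are irreducible and normal [CB], and they are symplectic varieties [BS]. A normal variety with a symplectic form on its smooth locus is symplectic if and only if it has rational Gorenstein singularities [Be; Nam, Theorem 6].

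**(Q4)** [Ma]. Let $\mu\le\lambda$ be partitions with all parts at most $m$. Consider the framed affine quiver variety of type $A_{m-1}$ with framing and dimension vectors
$$u_j=\mu^t_j-\mu^t_{j+1},\qquad v_j=\sum_{k\le j}(\mu^t_k-\lambda^t_k).$$
As a pointed variety it is isomorphic to $S_{\lambda\mu}$, which has dimension $\sum_j(\mu^t_j)^2-\sum_j(\lambda^t_j)^2$.

To match the conventions of [Ma], add a vertex $m$ with $v_m=0$ and $u_m=\mu_m^t$. Maffei describes the image of the smooth quiver variety in the affine one. This image is closed, and here it is everything: the weight is dominant, so the open regular stratum is nonempty [Nak, §10], and the affine variety is irreducible.

## 3. Direct image is a closed immersion

In this section $Y$ is any surface.

### 3.1 Stability

For a $\mathbb Q$-divisor $L$ and a sheaf $F$ of dimension at most one, put
$$\theta_L(F)=\chi(F)-L\cdot c_1(F).$$
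Let $\mathcal C(Y,L)$ consist of the sheaves with $\theta_L(F)=0$ and $\theta_L(F')\le0$ for all subsheaves $F'\subset F$. Its objects are pure. It has finite length and is closed under kernels, cokernels and extensions. Its simple objects are called *$L$-stable*.

Tensoring by $\mathcal O(B)$ identifies $\mathcal C(Y,L)$ with $\mathcal C(Y,L+B)$. When $L+B$ is ample, the latter is a category of Simpson semistable sheaves of fixed slope. Hence, for every $L$, the objects of numerical class $c$ have a projective moduli scheme $\mathbf M(Y,L,c)$ [Si, HL].

### 3.2 One blow-up

Let $\sigma:Y'\to Y$ be the blow-up of $P$, with exceptional curve $E$. Near $P$, a pure one-dimensional sheaf has a minimal resolution
$$0\to\mathcal O^r\xrightarrow{\phi}\mathcal O^r\to F\to0.$$
The entries of $\phi$ lie in $\mathfrak m_P$, so $\sigma^*\phi$ factors through a map $\widetilde\phi:\mathcal O(E)^r\to\mathcal O^r$. The *minimal lift* $\widetilde F$ equals $F$ away from $E$ and is defined near $E$ by
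$$0\to\mathcal O(E)^r\xrightarrow{\widetilde\phi}\mathcal O^r\to\widetilde F\to0.\tag{1}$$
It is pure, and lifting commutes with direct sums. Since $R\sigma_*\mathcal O(E)=R\sigma_*\mathcal O=\mathcal O$, we have
$$R\sigma_*\widetilde F=F,\qquad\operatorname{div}\widetilde F=\sigma^*\operatorname{div}F-rE.$$
There is also an exact sequence
$$0\to\mathcal O_E(-1)^r\to\sigma^*F\to\widetilde F\to0.\tag{2}$$

**Lemma 3.1.** *Suppose that, near $P$, the sheaf $F$ is the direct image of a line bundle on the normalization of a reduced curve $C$. Then, near $E$, $\widetilde F$ is the direct image of the same line bundle on the strict transform $C'$.*

*Proof.* Here $r$ is the sum of the multiplicities of the branches, so $r=\operatorname{mult}_PC$. Thus $\widetilde F$ is a torsion-free sheaf on $C'$ with direct image $F$. The map $C'\to C$ is finite and birational, so the $\mathcal O_C$-module structure on $F$ has at most one extension to $\mathcal O_{C'}$. ∎

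**Lemma 3.2.** *Put $\mathcal C=\mathcal C(Y,L)$ and $\mathcal C'=\mathcal C(Y',\sigma^*L)$.*

*(a) The functor $R^1\sigma_*$ vanishes on $\mathcal C'$, and $\sigma_*$ is an exact functor $\mathcal C'\to\mathcal C$.*

*(b) For $G\in\mathcal C'$, every subobject of $\sigma_*G$ is $\sigma_*G'$ for a subobject $G'\subset G$.*

*(c) The simple objects of $\mathcal C'$ are $\mathcal O_E(-1)$ and the lifts of the simple objects of $\mathcal C$.*

*Proof.* Write $\theta=\theta_L$ and $\theta'=\theta_{\sigma^*L}$. For any sheaf $G$ of dimension at most one,
$$\theta'(G)=\theta(\sigma_*G)-\operatorname{length}R^1\sigma_*G.\tag{3}$$

Let $G\in\mathcal C'$. Since $R^1\sigma_*$ is right exact, $R^1\sigma_*G\otimes\mathbb C(P)=H^1(G|_E)$. If this were nonzero, $G$ would have a quotient $\mathcal O_E(-k)$ with $k\ge2$. That quotient has $\theta'<0$, which is impossible.

For a subsheaf $F'\subset\sigma_*G$, let $G'$ be the image of $\sigma^*F'\to G$. Locally over $Y$ it is a quotient of a free sheaf, so $R^1\sigma_*G'=0$. Moreover $F'\subset\sigma_*G'$ has finite colength. Therefore
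$$\theta(F')\le\theta(\sigma_*G')=\theta'(G')\le0.$$
This proves (a). If $\theta(F')=0$, equality holds throughout, which proves (b).

For (c), first let $G$ be simple with $\sigma_*G=0$. It is supported on $E$. Elements of $\mathfrak m_P$ act on it by nilpotent endomorphisms, hence by zero. So $G$ is a stable sheaf on $E$ with $\chi=0$, namely $\mathcal O_E(-1)$.

Next let $F\in\mathcal C$ be simple. Applying (3) to subsheaves shows that $\widetilde F\in\mathcal C'$. From (1) we get $\operatorname{Hom}(\widetilde F,\mathcal O_E(-1))=0$ and
$$\operatorname{Hom}(\mathcal O_E(-1),\widetilde F)\subset H^0\big(\mathcal Ext^1(\mathcal O_E(-1),\mathcal O(E))\big)^r=H^0(\mathcal O_E(-1))^r=0.$$
If $G'\subset\widetilde F$ were a proper nonzero subobject, $\sigma_*$ would kill $G'$ or $\widetilde F/G'$. Then $\mathcal O_E(-1)$ would be a subobject or a quotient of $\widetilde F$. So $\widetilde F$ is simple.

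Finally let $G$ be simple with $F=\sigma_*G\neq0$. By (b), $F$ is simple. Since $\operatorname{Hom}(\mathcal O_E(-1),G)=0$, the nonzero map $\sigma^*F\to G$ factors through $\widetilde F$ by (2). Hence $G\cong\widetilde F$. ∎

### 3.3 Complete local rings

Let $T=\bigoplus T_i^{n_i}$, where the $T_i$ are finitely many distinct simple objects of $\mathcal C(Y,L)$ and $n_i\ge0$. Let $\langle T_i\rangle$ be the category of their iterated extensions.

By Gabriel's structure theorem [Ga, Ch. IV], $\langle T_i\rangle$ is the category of finite-dimensional modules over an algebra $\Lambda=\widehat{\mathbb CQ}/I$. Here $Q$ is the Ext-quiver and $I$ is a closed ideal of the completed path algebra. Let $\omega$ be the forgetful functor to vector spaces. An exact linear functor to finite-dimensional vector spaces is pro-represented by a projective module. It is therefore determined, up to isomorphism, by the dimensions of its values on the $T_i$.

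For a local Artin $\mathbb C$-algebra $A$ with residue field $\mathbb C$, let $\mathcal D_T(A)$ be the set of isomorphism classes of $A$-flat sheaves on $Y\times\operatorname{Spec}A$ whose closed fibre is isomorphic to $T$. No isomorphism with $T$ is fixed.

Such a sheaf is the same as an object $\mathcal T\in\langle T_i\rangle$ with an $A$-action for which $-\otimes_A\mathcal T$ is exact and $\mathbb C\otimes_A\mathcal T\cong T$. Thus $\omega$ identifies these sheaves with the $\Lambda\otimes A$-modules that are free over $A$ and have closed fibre $\omega(T)$. Each $p\in\Lambda$ defines a natural transformation
$$\operatorname{tr}_p:\mathcal D_T(A)\to A,\qquad\mathcal T\mapsto\operatorname{tr}_A(p\mid\omega\mathcal T).$$

**Lemma 3.3.** *The complete local ring of the moduli scheme at $T$ is the ring of natural transformations $\mathcal D_T(A)\to A$. Its maximal ideal is generated by the $\operatorname{tr}_p$, for $p$ an oriented cycle of positive length in $Q$.*

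*Proof.* Put $\mathsf G=\prod GL_{n_i}$. Suppose that $\mathsf G$ acts on a complete local ring $R$, algebraically on each $R/\mathfrak m^j$, and that functorially
$$\mathcal D_T(A)=\operatorname{Hom}_{\rm loc}(R,A)/\mathsf G(A).$$
Then the ring of natural transformations is $R^{\mathsf G}$, by Yoneda's lemma. We use two such presentations. Recall that taking invariants of a reductive group is exact and commutes with completion at a fixed point.

First take a Luna slice $(W,x)$ at the closed orbit of $T$ in Simpson's Quot scheme [HL, Theorem 4.2.12]. The stack $[W/\mathsf G]$ is étale over the moduli stack, with the same stabilizer at $x$. So we may take $R=\widehat{\mathcal O}_{W,x}$. Since $W/\!/\mathsf G$ is étale over the moduli scheme, the first assertion follows.

Second, the description by $\Lambda$-modules lets us take for $R$ the quotient of $\widehat{\mathcal O}_{\operatorname{Rep}(Q,\mathbf n),0}$ by the matrix entries of $I$. Then $R^{\mathsf G}$ is a quotient of the completion of $\mathbb C[\operatorname{Rep}(Q,\mathbf n)]^{\mathsf G}$. This invariant ring is generated by traces of oriented cycles [LP]. ∎

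### 3.4 The embedding

**Theorem 3.4.** *Let $\pi:\widetilde Y\to Y$ be a birational morphism of surfaces. For every $\mathbb Q$-divisor $L$ on $Y$ and every $\gamma\in\operatorname{Num}\widetilde Y$, direct image defines a closed immersion of schemes*
$$\pi_*:\mathbf M(\widetilde Y,\pi^*L,\gamma)\hookrightarrow\mathbf M(Y,L,\pi_*\gamma).$$

*Proof.* It suffices to treat one blow-up $\sigma$. By Lemma 3.2(a) and base change, $\sigma_*$ takes flat families in $\mathcal C'$ to flat families in $\mathcal C$, compatibly with pullback. So it defines a morphism of projective schemes.

By Lemma 3.2(c), a point of the source has the form
$$G=\bigoplus\widetilde F_i^{\,n_i}\oplus\mathcal O_E(-1)^v,$$
and its image is $F=\bigoplus F_i^{n_i}$. The number $v$ is determined by $F$ and $\gamma$, so the morphism is injective. It remains to prove surjectivity on complete local rings.

Let $(\Lambda,\omega)$ correspond to $\langle F_i\rangle$ and $(\Lambda',\omega')$ to $\langle\widetilde F_i,\mathcal O_E(-1)\rangle$. Let $\varepsilon\in\Lambda'$ be the sum of the idempotents of the $\widetilde F_i$. The exact functors $\omega\sigma_*$ and $\varepsilon\omega'$ have the same dimensions on simple objects, so they are isomorphic. We obtain a continuous homomorphism
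$$h:\Lambda\to\operatorname{End}(\varepsilon\omega')=\varepsilon\Lambda'\varepsilon,$$
under which $\sigma_*$ becomes $V\mapsto\varepsilon V$.

We claim that $h$ is surjective. Let $\mathfrak r$ be the radical of $\Lambda'$ and put $V=\Lambda'\varepsilon/\mathfrak r^j\varepsilon$. By Lemma 3.2(b), the $\Lambda$-submodule $h(\Lambda)\varepsilon\subset\varepsilon V$ equals $\varepsilon V'$ for a submodule $V'\subset V$. Since $V'$ contains the generator $\varepsilon$, we have $V'=V$. Thus $h$ is surjective modulo $\varepsilon\mathfrak r^j\varepsilon$ for every $j$. Its image is closed by linear compactness, which proves the claim.

Now $\operatorname{Ext}^1(\mathcal O_E(-1),\mathcal O_E(-1))=0$. So every oriented cycle of positive length in the quiver of $\Lambda'$ passes through some $\widetilde F_i$. After a cyclic rotation, which preserves its trace, it lies in $\varepsilon\Lambda'\varepsilon$. It then equals $h(q)$ for some $q\in\Lambda$, and its trace is the pullback of $\operatorname{tr}_q$.

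By Lemma 3.3, the image of the complete local ring at $F$ contains generators of the maximal ideal at $G$. Hence the map of complete local rings is surjective. ∎

## 4. Poisson blow-ups

We return to $(X,D)$ and put $L=\frac{\chi}{H\cdot\beta}H$, so that $M$ is open in $\mathbf M(X,L,\beta)$.

Let $\pi:(\widetilde X,\widetilde D)\to(X,D)$ be a sequence of $n$ Poisson blow-ups. Write $e_1,\dots,e_n$ for the total transforms of the exceptional curves and $\widetilde F$ for the iterated lift. Then
$$c_1(\widetilde F)=\pi^*c_1(F)-\sum r_j(F)e_j,\qquad r_j(F)=c_1(\widetilde F)\cdot e_j\ge0.$$
If $\widetilde F$ is transverse to $\widetilde D$, then all intermediate lifts are transverse, since they are its direct images.

### 4.1 Restriction to the boundary

**Lemma 4.1.** *We have $\pi_*\mathcal O_{\widetilde D}=\mathcal O_D$. Suppose that $F$, $F'$ and $\widetilde F$ are transverse. Then $F|_D\cong F'|_D$ if and only if $r_j(F)=r_j(F')$ for all $j$ and $\widetilde F|_{\widetilde D}\cong\widetilde F'|_{\widetilde D}$.*

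*Proof.* By induction we may assume that $n=1$. The question is local at the centre $P$, so we work over $R=\mathcal O_{X,P}$. Let $f$ be an equation of $D$ and put $\bar R=R/(f)$. Since $\mathcal O(-\widetilde D)=f\cdot\mathcal O(E)$, we have
$$H^0(\mathcal O_{\widetilde D})=\bar R,\qquad H^1(\mathcal O_{\widetilde D}(E))=0,\qquad H^0(\mathcal O(-E-\widetilde D))=fR.\tag{4}$$
The first equality proves the first assertion. The last shows that, for matrices $\phi,\phi'$ of the same size over $\mathfrak m_P$,
$$\widetilde\phi|_{\widetilde D}=\widetilde\phi'|_{\widetilde D}\iff\phi\equiv\phi'\pmod f.\tag{5}$$

Let $\phi,\phi'$ be minimal presentations of $F,F'$. By transversality, their reductions modulo $f$ are minimal free resolutions over $\bar R$. If $F|_D\cong F'|_D$, they have the same size and agree modulo $f$ after changes of bases. Now (5) gives the forward implication.

Conversely, suppose that both have size $r$ and that both lifts restrict to a sheaf $N'$ of finite length. Restricting (1) gives two exact sequences
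$$0\to\mathcal O_{\widetilde D}(E)^r\to\mathcal O_{\widetilde D}^r\to N'\to0.$$
By (4), both induced maps $\bar R^r\to H^0(N')$ are surjective. Over a local ring, two surjections from a finite free module onto the same module differ by an automorphism of the free module. So we may assume that the two maps to $N'$ agree.

The two kernel inclusions then differ by an automorphism of $\mathcal O_{\widetilde D}(E)^r$, that is, by an element of $GL_r(\bar R)$. After another change of basis, (5) gives $\phi\equiv\phi'\pmod f$. ∎

In particular, admissibility depends only on $F|_D$.

**Lemma 4.2.** *Let $F$ be transverse, with Jordan type $\mu$ at $P\in D_{\rm sm}$. Blow up $P$, and then successively the points above $P$ on the strict transforms of $D$. All lifts are transverse, and $r_j(F)=\mu_j^t$. After $\mu_1$ or more steps, the lift is disjoint from the anticanonical divisor over $P$.*

*Proof.* At each step the new anticanonical divisor is the strict transform, which is isomorphic to $D$. Let $x$ be a parameter on $D$ at $P$. In suitable bases $\phi|_D=\operatorname{diag}(x^{\mu_i})$, so $r=\mu^t_1$. The restriction of $\widetilde\phi$ is $\operatorname{diag}(x^{\mu_i-1})$. Now iterate. ∎

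Thus $F$ is admissible if $F|_D$ is supported on $D_{\rm sm}$. By Lemma 3.1, a transverse direct image of a line bundle on a normalization is also admissible.

**Example 4.3.** Suppose that, in formal coordinates, $D=\{x^m=0\}$ and $F$ is presented by $y\cdot\mathrm{Id}-x^{m-1}\Phi(x)$ for a matrix $\Phi$. If $m\ge2$, the support of the lift lies in the chart $y=xy'$. There the new divisor is $\{x^{m-1}=0\}$, and the lift is presented by $y'\cdot\mathrm{Id}-x^{m-2}\Phi(x)$. By induction $F$ is admissible at this point. Direct sums of these sheaves include the spectral sheaves of irregular Higgs fields in unramified normal form, with arbitrary residues.

### 4.2 The varieties $Z(\gamma)$

Put $U=\widetilde X\setminus\widetilde D$, so that $\omega_U\cong\mathcal O_U$. Let $\mathcal E$ be the set of irreducible $\pi$-exceptional curves contained in $U$.

An irreducible exceptional curve has class $e_i$ minus a sum of distinct $e_j$. For $E\in\mathcal E$ we have $K_{\widetilde X}\cdot E=0$, so $E=e_i-e_j$. Distinct curves intersect nonnegatively, so no two members of $\mathcal E$ have the same first index or the same second index. Hence $\mathcal E$ is a disjoint union of chains
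$$E_j=e_{i_j}-e_{i_{j+1}}\qquad(1\le j<m),\tag{6}$$
and different chains involve disjoint sets of indices.

Let $\gamma\in\operatorname{Num}\widetilde X$ satisfy $\pi_*\gamma=\beta$. Let $\widetilde M(\gamma)\subset\mathbf M(\widetilde X,\pi^*L,\gamma)_{\rm red}$ be the open set of sheaves supported in $U$. By Lemmas 3.1 and 3.2(c), its points are the sheaves
$$G=\widetilde F\oplus\bigoplus_{E\in\mathcal E}\mathcal O_E(-1)^{v_E},\qquad c_1(\widetilde F)+\sum v_EE=\gamma,\tag{7}$$
where $F=\bigoplus F_i^{n_i}\in M$ and $\widetilde F$ is supported in $U$.

Put $Z(\gamma)=\pi_*\widetilde M(\gamma)$, and let $Z^\circ(\gamma)$ be the image of the stable locus. Thus $F\in Z^\circ(\gamma)$ when $F$ is stable and all $v_E$ vanish.

**Proposition 4.4.**

*(a) $Z(\gamma)$ is closed in $M$, and $\pi_*:\widetilde M(\gamma)\to Z(\gamma)$ is an isomorphism.*

*(b) At the point (7), $Z(\gamma)\simeq\mathfrak M_0(\Gamma,(n_i,v_E))$. Here $\Gamma$ is the graph of (Q2) for the classes $c_1(\widetilde F_i)$ and $E\in\mathcal E$.*

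*(c) Suppose that $\gamma\cdot E\ge0$ for all $E\in\mathcal E$. If $F\in Z(\gamma)$ is stable, then*
$$(Z(\gamma),F)\simeq\mathbb A^{c_1(\widetilde F)^2+2}\times\prod_{\rm chains}S_{\lambda\mu},$$
*where $\mu^t_j=r_{i_j}(F)$ and $\lambda^t_j=\gamma\cdot e_{i_j}$ for the chain (6). Moreover, $Z^\circ(\gamma)$ is dense in $Z(\gamma)\cap M^s$.*

*Proof.* (a) We may assume that $\widetilde M(\gamma)\neq\emptyset$. Then $\gamma$ has degree zero on every component of $\widetilde D$. By Theorem 3.4, it suffices to show that a semistable sheaf $G$ of class $\gamma$ with $\pi_*G$ transverse is supported in $U$.

Write $\operatorname{div}G=C'+C''$, where $C''$ is supported on $\widetilde D$ and $C'$ has no component in $\widetilde D$. Transversality of $\pi_*G$ means that $C''$ is exceptional. Every connected component of $\widetilde D$ contains a non-exceptional curve, because $\pi_*\mathcal O_{\widetilde D}=\mathcal O_D$ has no nonzero subsheaf of finite length.

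So if $C''\neq0$, some component $D'$ of $\widetilde D$ meets $C''$ without being contained in it. This gives $\gamma\cdot D'>0$, a contradiction. Hence $C''=0$. Now $C'\cdot\widetilde D=0$ shows that $C'\subset U$.

(b) This follows from (a) and (Q2).

(c) The vertex $\widetilde F$ has dimension one. Its loops split off the factor $\mathbb A^{c_1(\widetilde F)^2+2}$. The moment map equation at this vertex follows from the others by taking traces, and overall scalars act trivially. So the remaining factor is the framed quiver variety of $\mathcal E$, with framing $u_E=c_1(\widetilde F)\cdot E\ge0$. This is Crawley-Boevey's framing trick. The framed variety is a product over the chains.

For the chain (6), put $a_j=r_{i_j}(F)$ and $b_j=\gamma\cdot e_{i_j}$. With $v_0=v_m=0$, equation (7) gives
$$a_j-a_{j+1}=u_j\ge0,\qquad b_j-b_{j+1}=\gamma\cdot E_j\ge0,\qquad b_j=a_j-v_j+v_{j-1}.$$
In particular $b_m\ge a_m\ge0$. So $a=\mu^t$ and $b=\lambda^t$ for partitions $\mu\le\lambda$, and (Q4) gives the local model.

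By the dimension formula in (Q4), this model has dimension $\gamma^2+2$. If some $v_E\neq0$, one of the slices has positive dimension, so $c_1(\widetilde F)^2<\gamma^2$. Only finitely many classes $c_1(\widetilde F)$ occur, since they are effective of bounded degree. Hence the complement of $Z^\circ(\gamma)$ in $Z(\gamma)\cap M^s$ is covered by finitely many $Z^\circ(\gamma')$ of dimension $\gamma'^2+2<\gamma^2+2$. This proves density. ∎

**Proposition 4.5.** *Let $Z$ be a connected component of $Z(\gamma)$ that meets $Z^\circ(\gamma)$. Then $Z$ is a symplectic variety of dimension $\gamma^2+2$. There is a projective birational morphism $\widehat Z\to Z$ that is a symplectic resolution over $Z\cap M^s$. It is a symplectic resolution of $Z$ if $(\gamma,\chi)$ is primitive.*

*Proof.* Identify $Z$ with a component of $\widetilde M(\gamma)$. By Proposition 4.4(b) and (Q3), it is normal, hence irreducible, and has rational Gorenstein singularities. By (Q1), the dense open subset $Z^\circ=Z\cap Z^\circ(\gamma)$ is smooth and symplectic.

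The complement of $Z^\circ$ is covered by finitely many images of direct sum maps. Each such map has finite fibres, and its source is a connected component of a product of stable loci of sheaves supported in $U$. By (Q2), these images have even dimension, as does $Z$. Hence $Z\setminus Z^\circ$ has codimension at least two.

The form therefore extends to the smooth locus of $Z$. It stays nondegenerate, since a degeneracy locus would be a divisor. By (Q3), $Z$ is a symplectic variety.

To resolve $Z$, we perturb the stability condition. There are finitely many classes $c$ such that $c$ and $\gamma-c$ are both effective. Choose a $\mathbb Q$-divisor $B$ with $B\cdot\gamma=0$ and with $B\cdot c\ne0$ for each such $c$ not proportional to $\gamma$. Choose $k>0$ with $kL$ integral, and scale $B$ so that $|B\cdot c|<1/k$ for all these $c$.

Put $L'=\pi^*L+B$. Let $G'$ be a subsheaf of a sheaf of class $\gamma$. The number $\theta_{\pi^*L}(G')$ lies in $\frac1k\mathbb Z$. If it is nonzero, then $\theta_{L'}(G')$ has the same sign. Thus, in class $\gamma$, $L'$-semistability implies $\pi^*L$-semistability, and $\pi^*L$-stability implies $L'$-stability. We obtain a projective morphism
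$$\rho:\mathbf M(\widetilde X,L',\gamma)\to\mathbf M(\widetilde X,\pi^*L,\gamma).$$
It preserves supports and is an isomorphism over the stable locus.

Let $\widehat Z$ be the closure of $\rho^{-1}(Z^\circ)$ in $\rho^{-1}(Z)$. It is projective and birational over $Z$. Its $L'$-stable part is a connected component of the moduli space of $L'$-stable sheaves supported in $U$. This part is smooth and symplectic by (Q1), and its form extends the form on $Z^\circ$.

Suppose that $G\in\widehat Z$ is not $L'$-stable, and let $G'$ be a proper nonzero subobject. Then $\theta_{\pi^*L}(G')=0$ and $B\cdot c_1(G')=0$. It follows that
$$(c_1(G'),\chi(G'))=t(\gamma,\chi)\quad\text{with }0<t<1.$$
So $(\gamma,\chi)$ is not primitive. Also $\pi_*G'$ is a proper nonzero subobject of $\pi_*G$, so $G$ does not lie over $M^s$. ∎

## 5. Proofs of the main results

### Proof of Theorem A(1)–(3)

We may assume that $M(\mathfrak d)\ne\emptyset$, so that $\mathfrak d$ has length $\beta\cdot D$. At each $P\in\mathfrak d$ there are coordinates with $I_{\mathfrak d}=(y,x^{w_P})$. Blow up, $w_P$ times in succession, the point above $P$ on the strict transform of $\{y=0\}$.

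Call the composite $\pi$ and the total transforms $e_{P,j}$. The centres lie on the strict transforms of every smooth curve germ containing $\mathfrak d$ at $P$, and
$$\pi_*\mathcal O\Big(-\sum e_{P,j}\Big)=I_{\mathfrak d}.$$
Put $\gamma=\pi^*\beta-\sum e_{P,j}$. We show that the blow-ups are Poisson and that $M(\mathfrak d)=Z(\gamma)$.

Let $F\in M(\mathfrak d)$ and $C=\operatorname{div}F$. Since $C\cap D$ is curvilinear, at least one of $C$ and $D$ is smooth at each $P\in\mathfrak d$.

*Suppose that $D$ is smooth at $P$.* Then Lemma 4.2 applies, with $\mu=\mu_P(F)$. The curves $E_{P,j}=e_{P,j}-e_{P,j+1}$, for $j<w_P$, form a chain in $\mathcal E$. The contribution of $P$ to $\gamma-c_1(\widetilde F)$ is
$$\sum_j(\mu_j^t-1)e_{P,j}=\sum_jv_{P,j}E_{P,j},\qquad v_{P,j}=\sum_{k\le j}(\mu^t_k-1)\ge0.\tag{8}$$

*Suppose that $D$ is singular at $P$.* Then $C$ is smooth there and $F$ is locally a line bundle on $C$. By Lemma 3.1, its lifts are line bundles on the strict transforms, and every $r$ equals $1$. Each blow-up lowers the local intersection number with the anticanonical divisor by one, starting from $w_P$. So all $w_P$ blow-ups are Poisson, and the final lift misses $\widetilde D$ over $P$. The contribution of $P$ to $\gamma-c_1(\widetilde F)$ is zero.

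By (7), these two cases show that $F\in Z(\gamma)$.

Conversely, let $G\in\widetilde M(\gamma)$ and $C=\operatorname{div}\pi_*G$. Exceptional divisors are determined by their numerical classes, so $\operatorname{div}G=\pi^*C-\sum e_{P,j}$. This divisor is effective, so $\mathfrak d\subset C\cap D$. Both schemes have length $\beta\cdot D$, hence they are equal.

Part (1) now follows from Proposition 4.4(b) and (Q3). The multiplicities $v_E$ in the dimension vector are given by (8).

Every $E\in\mathcal E$ has class $e_i-e_j$, so $\gamma\cdot E=0$ and Proposition 4.4(c) applies. The chain over a smooth point of $D$ contributes $S_{(w_P),\mu_P}$. Chains over singular points contribute points. Finally,
$$\gamma^2+2=\beta^2-\beta\cdot D+2=2p_a(\beta),\qquad c_1(\widetilde F)^2+2=2p_a(\beta)-\sum_jr_j(r_j-1).$$
This proves (2).

By Proposition 4.4(c), a component containing a stable sheaf meets $Z^\circ(\gamma)$. Since $\mathfrak d\neq\emptyset$, we have $\gamma\cdot e_{P,1}=1$ for some $P$, so $\gamma$ is primitive. Proposition 4.5 gives (3). ∎

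### Proof of Theorem B(1)–(3)

Choose $F\in\Sigma$ and Poisson blow-ups $\pi$ that make $\widetilde F$ disjoint from $\widetilde D$. Put
$$\gamma=c_1(\widetilde F)=\pi^*\beta-\sum r_je_j.$$
By Lemma 4.1 and (7),
$$\{F'\in M^s:F'|_D\cong F|_D\}=Z^\circ(\gamma).$$
This is an open subset of the normal variety $Z(\gamma)$, which is closed in $M$. Hence $\overline\Sigma$ is a connected component of $Z(\gamma)$.

For $E\in\mathcal E$, the sheaves $\widetilde F$ and $\mathcal O_E(-1)$ are distinct and stable. So $\gamma\cdot E\ge0$ by (Q2). Propositions 4.4 and 4.5 now give all three assertions. ∎

### Proof of Corollary C

First let $\mathfrak d=\sum w_PP\subset D_{\rm sm}$, with $M(\mathfrak d)\neq\emptyset$, and choose partitions $\lambda_P$ of $w_P$. With $\pi$ and $\gamma$ as in the proof of Theorem A, put
$$\gamma_\lambda=\pi^*\beta-\sum(\lambda_P^t)_j\,e_{P,j}.$$
As in (8), $\gamma-\gamma_\lambda$ is a nonnegative combination of the $E_{P,j}$. So $Z(\gamma_\lambda)\subset Z(\gamma)=M(\mathfrak d)$.

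For $F\in M(\mathfrak d)$, the coefficient of $E_{P,j}$ in $\gamma_\lambda-c_1(\widetilde F)$ is $\sum_{k\le j}\big((\mu_P^t)_k-(\lambda_P^t)_k\big)$. By (7),
$$Z(\gamma_\lambda)=\{F\in M(\mathfrak d):\mu_P(F)\le\lambda_P\text{ for all }P\}.\tag{9}$$

Now let $C_0$ be the given curve, and let $X$ be the projective completion of the total space of $K_{C_0}(\sum p_i)$. Let $D$ be twice the section at infinity plus the fibres over the $p_i$. This divisor is anticanonical. Take $\beta$ to be $n$ times the zero section.

The spectral correspondence [Si] identifies $M$ with the moduli space of semistable Higgs bundles. The residue at $p_i$ is the action of the fibre coordinate on the restriction of $F$ to that fibre. Lying in $\overline{\mathsf O}_i$ means having the prescribed characteristic polynomial and satisfying a dominance inequality at each eigenvalue. So the space in the corollary has the form (9). Apply Proposition 4.4(b) and (Q3). ∎

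### Proof of Theorem A(4)

If $\mathfrak d$ is not curvilinear at $P$, every curve containing $\mathfrak d$ is singular at $P$. Let $V\subset M(\mathfrak d)$ be the nonempty open set of sheaves with integral support. Consider the support morphism from $V$ to the reduced parameter space of these curves.

The scheme-theoretic fibre over $C$ is a closed subscheme of the compactified Jacobian $\overline J(C)$, because a Fitting ideal annihilates its module. It has the same points as $\overline J(C)$, which is integral [AIK]. So the fibre equals $\overline J(C)$.

If $V$ were normal, a general fibre would be normal, since we are in characteristic zero. Then $\operatorname{Pic}^0\overline J(C)$ would be proper, as it is for any normal projective variety. But $\operatorname{Pic}^0\overline J(C)\cong\operatorname{Pic}^0C$ for integral curves with planar singularities [Ar]. The latter group is not proper, because $C$ is singular. ∎

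### Proof of Theorem B(4)

By (Q1), the leaf $\Sigma$ is irreducible. So the sheaves with integral support form a dense open subset. Let $F$ be one of them, with support $C$ and normalization $\nu:C^\nu\to C$. Put $\mathcal A=\mathcal End(F)$, so that $\mathcal O_C\subset\mathcal A\subset\nu_*\mathcal O_{C^\nu}$.

If $\mathcal A=\nu_*\mathcal O_{C^\nu}$, then $F$ is the direct image of a line bundle on $C^\nu$. It would be admissible by Lemma 3.1. Hence the second inclusion is strict.

The kernel $J$ of $\operatorname{Pic}^0C\to\operatorname{Pic}^0C^\nu$ is a product of copies of $\mathbb G_a$ and $\mathbb G_m$. Its dimension is $\operatorname{length}(\nu_*\mathcal O_{C^\nu}/\mathcal O_C)$. Tensoring by elements of $J$ preserves stability and $F|_D$, so the orbit of $F$ lies in $\Sigma$.

If $F\otimes\ell\cong F$, then $\mathcal A\otimes\ell\cong\mathcal A$ as $\mathcal A$-modules. So the stabilizer of $F$ has dimension at most $\operatorname{length}(\mathcal A/\mathcal O_C)<\dim J$. Therefore some factor $\mathbb G_a$ or $\mathbb G_m$ moves $F$. The closure of its orbit in $\overline J(C)\subset M$ is a complete rational curve in $\overline\Sigma$ through $F$.

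It follows that a resolution $W$ of $\overline\Sigma$ contains a complete rational curve through each general point. Through a very general point such a curve is free [Ko, II.3.11], so $K_W$ has negative degree on it.

If the normalization of $\overline\Sigma$ were symplectic, the top power of its form would give a nonzero section of $K_W$. Then $K_W$ would have nonnegative degree on every complete curve through a general point. This is a contradiction. ∎

## 6. Examples and scope

**Takahashi's tacnode.** Take $D=\{y=0\}$, $C=\{y^2+x^4=0\}$ and $F=(y,x^2)\subset\mathcal O_C$ locally, as in [Ta, §4.1]. The Jordan type is $(2,2)$. By Theorem A(2), this point contributes the four-dimensional slice $S_{(4),(2,2)}$ in the nilpotent cone of $\mathfrak{gl}_4$.

**The integrality hypothesis in the converses is needed.** Let $D\subset\mathbb P^2$ be a nodal cubic, and let $C$ be a union of two general lines through the node. Then $C\cap D$ is not curvilinear and $\mathcal O_C$ is not admissible. However, a conic is determined by its intersection with $D$. For $\chi=1$, both $M(C\cap D)$ and the leaf of $\mathcal O_C$ are a single point.

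**The hypotheses for resolutions cannot simply be dropped.** Consider the moduli space of degree zero Higgs bundles without poles, of rank $n\ge2$ and genus $g\ge2$. It is a leaf closure with $\mathfrak d=\emptyset$. It has no projective symplectic resolution unless $(g,n)=(2,2)$ [Ti]. We do not classify the imprimitive leaves whose closures have symplectic resolutions.
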